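\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mod}{mod}
\renewcommand{\bmod}[1]{\,(\Mod{#1})}
\numberwithin{equation}{section}

\begin{document}

\title[Power-free values without a spectral gap]{Power-free values on
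symmetric varieties\\ without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Browning and Gorodnik used homogeneous dynamics to show that, for large $r$,
a suitable integer polynomial is $r$-free at a Zariski dense set of integral
points of a symmetric variety. We give a short proof which needs only the
Borel density theorem, linear algebra and a union bound. The variety need not
be symmetric, and the polynomial need only be non-zero on it. With classical
strong approximation, the argument also gives the local-to-global form of
their theorem.
\end{abstract}

\subjclass[2020]{11N32 (20G30, 60B15)}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

An integer is \emph{$r$-free} if no $r$th power of a prime divides it. The
study of $r$-free values of integer polynomials is an old one, with an early
landmark in the work of Erd\H{o}s \cite{erdos}. This paper concerns the case in
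which the variables are confined to a variety.

Let $Y\subset\AA^n$ be cut out by polynomials with integer coefficients. For
$f\in\ZZ[X_1,\dots,X_n]$ and $r\geq2$, put
\[
Y_r(f)=\{\x\in Y(\ZZ): f(\x)\text{ is $r$-free}\}.
\]
Browning and Gorodnik \cite{BG} call the least $r$ for which $Y_r(f)$ is Zariski
dense in $Y$ the \emph{permeation number} $r^\square(Y,f)$. The obvious
obstruction is an \emph{$r$-power divisor} of $f$ on $Y$, meaning a prime power
$p^r$ which divides all the values of $f$ on $Y(\ZZ_p)$.

Throughout, $G$ is a connected semisimple $\QQ$-group and
$\iota:G\to\GL_n$ is a $\QQ$-representation with finite kernel. We suppose that
$Y$ is a single $G$-orbit and that $Y(\ZZ)\neq\emptyset$, so that $Y\simeq G/L$
for a $\QQ$-subgroup $L$. The main theorem of Browning and Gorodnik
\cite[Thm.~1.1]{BG} asserts that $r^\square(Y,f)<\infty$ when
\begin{itemize}
\item[(i)] $L$ is a symmetric subgroup;
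\item[(ii)] every $\QQ$-character of the identity component of $L$ is trivial;
\item[(iii)] $G$ is simply connected and $\QQ$-simple;
\item[(iv)] no factor of $G(\RR)$ is compact;
\end{itemize}
and $f$ satisfies their Hypothesis-$\rho$. This asks that the number
$\rho(p^k)$ of zeros of $f$ in $Y(\ZZ/p^k\ZZ)$ be
$O_{Y,f,k}(p^{k(\dim Y-1)})$, for each $k\geq 1$. Their proof counts integral
points in residue classes by means of effective equidistribution. It depends
on the uniform spectral gap for congruence quotients, due to Burger--Sarnak
\cite{bs} and Clozel \cite{clozel}.

The other known route to such statements is through the affine sieve, since a
product of fewer than $r$ primes is $r$-free. For this we refer to Bourgain,
Gamburd and Sarnak \cite{bgs}, Nevo and Sarnak \cite{ns}, Gorodnik and Nevo
\cite{gn}, and Salehi Golsefidy and Sarnak \cite{ss}. This route covers very
general orbits, but it requires a combinatorial sieve as well as a uniform
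spectral gap. We shall prove the following result without either.

\begin{theorem}\label{t:1}
Assume that $G$ is $\QQ$-simple and that $G(\RR)$ is not compact. If $f$ does
not vanish identically on $Y$, then $r^\square(Y,f)<\infty$.
\end{theorem}

This contains \cite[Thm.~1.1]{BG}. Indeed, $Y$ is geometrically irreducible. If
$f$ vanished on $Y$, the Lang--Weil estimate would therefore give
$\rho(p)\gg p^{\dim Y}$ for all large $p$, contrary to Hypothesis-$\rho$.

Browning and Gorodnik follow their theorem with a more precise version, which we
also recover.

\begin{theorem}\label{t:2}
Assume that $G$ is $\QQ$-simple and simply connected, and that $G(\RR)$ is not
compact. For each $d\geq1$ there exists $r_0=r_0(G,\iota,d)$ with the following
property. If $\deg f\leq d$ and $r\geq r_0$, then $Y_r(f)$ is Zariski dense in
$Y$ in each of these cases:
\begin{itemize}
\item[(a)] $Y_r(f)$ is non-empty;
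\item[(b)] $L$ is semisimple and simply connected, and $f$ has no $r$-power
divisor on $Y$.
\end{itemize}
\end{theorem}

We make no attempt to keep $r_0$ small. Moreover, since we never count points by
height, we do not reprove the asymptotic formulae of \cite{BG} or its explicit
bounds for quadrics.

We quote three classical facts about algebraic groups. Only the first is needed
for Theorem \ref{t:1}. Put
\[
\Gamma=\iota(G(\QQ))\cap\GL_n(\ZZ).
\]
\begin{itemize}
\item \emph{Borel density} \cite[Thm.~4.10]{PR}. For $G$ as in Theorem
\ref{t:1}, arithmetic subgroups are Zariski dense in $G$. Hence $\Gamma$ is
Zariski dense in $\iota(G)$, and $\Gamma\y$ is Zariski dense in $Y$ for each
$\y\in Y(\ZZ)$.
\item \emph{Strong approximation} \cite[Thm.~7.12]{PR}. Let $G$ be as in Theorem
\ref{t:2}, and let $g_p\in G(\QQ_p)$ be given for $p$ in a finite set $\Sigma$ of
primes. Then there exists $g\in G(\QQ)$ which is as close as we please to each
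$g_p$, with $\iota(g)\in\GL_n(\ZZ_p)$ for all $p\notin\Sigma$.
\item \emph{Kneser's theorem} \cite[Thm.~6.4]{PR}. The set $H^1(\QQ_p,L')$ is
trivial for any simply connected semisimple $\QQ_p$-group $L'$. Hence, for $L$
as in Theorem \ref{t:2}(b), the group $G(\QQ_p)$ is transitive on $Y(\QQ_p)$.
\end{itemize}

Our strategy is to find a random element $\gamma\in\Gamma$ for which
$p^r\mid f(\gamma\y)$ with probability at most about $p^{-2}$. As $r$ is at our
disposal, any power saving in the modulus will do, and equidistribution to large
moduli is unnecessary. After passing to tensor powers, the congruence is linear
in $\gamma$. The small solutions of a linear congruence lie in a hyperplane, so
we only need a random element of controlled size which rarely lies in any given
hyperplane. We construct one directly in \S\ref{s:escape}. A product of such
elements, one for each scale $2^{2^j}$, then deals with all primes at once.

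Several of these ideas have a history. Lifting a congruence between small
matrices to characteristic zero, and treating longer products by conditioning,
is how non-concentration is proved in the work of Bourgain and Gamburd
\cite{bg2}; see also Tang and Zhang \cite[\S4]{tz}. Our lifting step is the
simplest case of the determinant method of Bombieri and Pila \cite{bp}. For
random walks, escape from subvarieties at an exponential rate has been obtained
by Aoun \cite{aoun}, He and de Saxc\'e \cite{hs}, and Becker and Breuillard
\cite{bb}, using random matrix products, expansion and heights, respectively.
We avoid these tools by choosing our own distribution instead of a random walk.
The construction borrows the use of products of conjugates from Larsen and Pink
\cite{lp}, together with a linear version of the escape argument of Eskin, Mozes
and Oh \cite{emo} and the proof of the Schwartz--Zippel lemma.

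\section{Avoiding congruences in Zariski dense groups}\label{s:avoid}

\subsection{The main estimate}

In this section $\Gamma$ may be any subgroup of $\GL_n(\ZZ)$ whose Zariski
closure $H$ is connected, semisimple and $\QQ$-simple. Thus $H$ is infinite and
has no non-trivial characters, its centre is finite, and every proper closed
normal $\QQ$-subgroup of $H$ is central.

Let $R$ be the $\ZZ$-span of $\Gamma$ in the ring of $n\times n$ matrices, let
$R_\QQ$ be its $\QQ$-span, and put $D=\dim R_\QQ$. We write $\|\cdot\|$ for the
operator norm attached to the maximum norm. All our random elements take only
finitely many values. Implied constants depend only on $\Gamma$.

\begin{theorem}\label{t:est}
There is an integer $C\geq 1$, depending only on $\Gamma$, with the following
property. For each integer $K\geq2$ there is a random element $w\in\Gamma$, with
$\|w\|\leq K^C$, such that
\[
\Pr(w\in\Lambda)\leq 1/K
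\]
for every additive subgroup $\Lambda\subset R$ of index greater than $K^C$.
\end{theorem}

We derive this from its analogue for subspaces, whose proof occupies
\S\ref{s:escape}.

\begin{prop}\label{p:escape}
For each integer $K\geq2$ there is a random element $w\in\Gamma$, with
$\|w\|\leq K^{O(1)}$, such that $\Pr(w\in W)\leq1/K$ for every proper subspace
$W$ of $R_\QQ$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:est}]
Take $w$ from Proposition \ref{p:escape}. In a fixed basis of $R$, the values of
$w$ have integer coordinates of size at most $K^{O(1)}$. Any $D$ linearly
independent values generate a subgroup of $R$ whose index is the absolute value
of their determinant, and so is at most $K^{O(1)}$. If $C$ is large enough, such
a subgroup cannot lie in $\Lambda$. The values of $w$ which belong to $\Lambda$
therefore span a proper subspace of $R_\QQ$.
\end{proof}

\subsection{Proof of the escape result}\label{s:escape}

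We first need a supply of small elements. The next lemma follows from Tits's
theorem on free subgroups \cite{tits}, but the easy semigroup form of his
ping-pong argument is enough, and we include it.

\begin{lemma}\label{l:growth}
For each integer $K\geq2$, the group $\Gamma$ contains $K$ distinct elements of
norm at most $K^{O(1)}$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is infinite, and the kernel of reduction modulo $3$ on
$\GL_n(\ZZ)$ is torsion-free. So we may fix $g\in\Gamma$ of infinite order. If no
eigenvalue of $g$ has modulus greater than $1$, then $\|g^j\|\ll j^n$ by the
Jordan normal form, and we take $g,g^2,\dots,g^K$.

Suppose instead that exactly $k\geq1$ eigenvalues, counted with multiplicity,
have modulus greater than $1$. Their product $\alpha$ is a simple eigenvalue of
$g$ on $E=\bigwedge^k\CC^n$, and all other eigenvalues on $E$ have smaller
modulus. Thus $\alpha^{-j}g^j$ converges on $E$ to a projection $\Pi$ onto the
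eigenline $\CC v$. The conditions $hv\notin\CC v$ and $\Pi hv\neq0$ define
Zariski open subsets of $H$. The first is non-empty since $H$ has no character
taking the value $\alpha$, and the second contains the identity. Hence some
$h\in\Gamma$ satisfies both.

Choose a compact neighbourhood $U$ of $[v]$ in $\PP(E)$ such that $U$ and $hU$
are disjoint and $X=U\cup hU$ avoids $\PP(\ker\Pi)$. Fix $j$ so large that
$g^jX\subset U$. Then $g^j$ and $hg^j$ map $X$ injectively into its disjoint
subsets $U$ and $hU$. It follows that the $2^t$ products of length $t$ in these
two matrices are distinct. Their norms are at most $e^{O(t)}$, and we take
$t=\lceil\log_2K\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:escape}]
Put $N=DK$ and write $\langle B\rangle$ for the $\QQ$-span of a set $B$. Call a
finite non-empty set $B\subset\Gamma$ \emph{spread} if
\[
\#(B\cap W)\leq \#B/N
\quad\text{for every subspace $W\subset R_\QQ$ not containing $B$.}
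\]
If $B$ is spread, then so is $gBg'$ for any $g,g'\in\Gamma$.

Let $z$ be the order of the centre of $H$. Lemma \ref{l:growth} provides a finite
set $A\subset\Gamma$ of more than $zN^D$ elements, each of norm at most
$K^{O(1)}$. Choose a non-empty subset $B\subset A$ which maximises
\[
\#B/N^{\dim\langle B\rangle}.
\]
Comparison with $B\cap W$ shows that $B$ is spread, and comparison with $A$ shows
that $\#B>z$. On replacing $B$ by $b^{-1}B$ for some $b\in B$, we may assume that
$1\in B$. By Cramer's rule the norms remain at most $K^{O(1)}$.

Let $\Delta$ be the normal subgroup of $\Gamma$ generated by $B$. Its Zariski
closure is a normal $\QQ$-subgroup of $H$ with more than $z$ elements, and so
equals $H$. In particular $\langle\Delta\rangle=R_\QQ$.

Fix a finite set $S\subset\Gamma$, independent of $K$, such that each of the
linear maps $x\mapsto\gamma x\gamma^{-1}$ on $R_\QQ$, for $\gamma\in\Gamma$, is a
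linear combination of those with $\gamma\in S$. We claim that there are sets
$B_1,\dots,B_k$ of the form $sBs^{-1}$, with $s\in S$ and $k\leq D$, such that
\begin{equation}\label{eq:span}
\langle B_1\cdots B_k\rangle=R_\QQ.
\end{equation}
Suppose that $B_1,\dots,B_j$ have been chosen, where $j\geq0$ and the empty
product is $\{1\}$, and that $V=\langle B_1\cdots B_j\rangle\neq R_\QQ$. If
$VsBs^{-1}\subset V$ for all $s\in S$, then $V\gamma b\gamma^{-1}\subset V$ for
all $\gamma\in\Gamma$ and $b\in B$. Equality holds here on comparing dimensions,
whence $V\Delta=V$. As $1\in V$, this contradicts
$\langle\Delta\rangle=R_\QQ$. So we may choose $B_{j+1}=sBs^{-1}$ with
$VB_{j+1}\not\subset V$. Since $1\in B_{j+1}$, the span grows strictly, and the
claim follows.

Let $w=b_1\cdots b_k$, where the $b_j\in B_j$ are uniform and independent. Then
$\|w\|\leq K^{O(1)}$. Given a proper subspace $W$, let $\cE_j$ be the event
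\[
b_1\cdots b_jB_{j+1}\cdots B_k\subset W.
\]
By \eqref{eq:span} the event $\cE_0$ is impossible, while $\cE_k$ says that
$w\in W$. Condition on values of $b_1,\dots,b_{j-1}$ for which $\cE_{j-1}$ fails.
There is then some $g\in B_{j+1}\cdots B_k$ such that the spread set
$b_1\cdots b_{j-1}B_jg$ is not contained in $W$. Since $\cE_j$ requires
$b_1\cdots b_jg\in W$, its conditional probability is at most $1/N$. Therefore
\[
\Pr(w\in W)\leq\sum_{j=1}^k\Pr(\cE_j\setminus\cE_{j-1})\leq\frac kN\leq\frac1K.
\qedhere
\]
\end{proof}

\subsection{Consequences}

For $d\geq1$, let $\cF_d$ be the set of functions $F:\Gamma\to\ZZ$ which are
given by a polynomial in the matrix entries, with rational coefficients and
degree at most $d$. We call $F$ \emph{primitive} if its values have greatest
common divisor $1$.

\begin{corollary}\label{c:one}
For each $d\geq 1$ there is an integer $C=C(\Gamma,d)\geq 1$, and for each
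integer $K\geq2$ a random element $w_{d,K}\in\Gamma$ of norm at most $K^C$, with
the following property. Let $\gamma$ be any product of independent random
elements of $\Gamma$, one of which is distributed as $w_{d,K}$. Then
\begin{align}
\Pr\bigl(q\text{ divides }F(\gamma)\bigr)&\leq1/K
&&\text{for primitive $F\in\cF_d$ and integers $q>K^C$,}\label{eq:mod}\\
\Pr\bigl(F(\gamma)=0\bigr)&\leq1/K
&&\text{for non-zero $F\in\cF_d$.}\label{eq:zero}
\end{align}
\end{corollary}

\begin{proof}
Put $\pi(g)=1\oplus g\oplus g^{\otimes2}\oplus\cdots\oplus g^{\otimes d}$. Then
$\pi(\Gamma)\simeq\Gamma$ is a group of integer matrices with Zariski closure
$\pi(H)\simeq H$, and $\|g\|\leq\|\pi(g)\|$. We apply Theorem \ref{t:est} to
$\pi(\Gamma)$, with $R$ now denoting its $\ZZ$-span, and we write the resulting
random element as $\pi(w_{d,K})$.

Every monomial of degree at most $d$ in the entries of $g$ is an entry of
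$\pi(g)$. So a primitive $F\in\cF_d$ has the form $\lambda\circ\pi$, for a
surjective additive map $\lambda:R\to\ZZ$. The subgroup $\lambda^{-1}(q\ZZ)$ has
index $q$, which gives \eqref{eq:mod} for $\gamma=w_{d,K}$. The general case
follows by conditioning on the other factors, since $g\mapsto F(g_1gg_2)$ is a
primitive member of $\cF_d$ for any $g_1,g_2\in\Gamma$. Finally, \eqref{eq:zero}
follows from \eqref{eq:mod} on dividing $F$ by the greatest common divisor of its
values.
\end{proof}

With this value of $C$, we define
\begin{equation}\label{eq:r0}
r_0=4Cd+1.
\end{equation}

\begin{corollary}\label{c:all}
Let $F\in\cF_d$ be primitive and let $u\in\Gamma$ be any random element. Then
there is a random element $w\in\Gamma$, independent of $u$, such that
\[
\Pr\bigl(0\neq F(uw)\equiv0\bmod{p^{r_0}}\bigr)\leq p^{-2}
\]
for every prime $p$.
\end{corollary}

\begin{proof}
Put $K_j=2^{2^j}$ and $w=w_{d,K_1}\cdots w_{d,K_J}$, where the factors are
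independent of each other and of $u$. Since $K_1\cdots K_J<K_J^2$, we have
$|F(uw)|\leq aK_J^{2Cd}$, where $a$ depends on $F$ and on the finite set of values
of $u$, but not on $J$. We may therefore fix $J$ so that
$|F(uw)|\leq K_J^{r_0/2}$ always holds.

If $p^2>K_J$, then $p^{r_0}>|F(uw)|$ and the event in question is impossible.
Otherwise there is an index $1\leq j\leq J$ with $p^2\leq K_j<p^4$. Then
$p^{r_0}>K_j^C$, and \eqref{eq:mod} bounds the probability by
$1/K_j\leq p^{-2}$.
\end{proof}

\section{The sieve and the proof of Theorems \ref{t:1} and \ref{t:2}}
\label{s:sieve}

We return to the group $\Gamma$ of \S\ref{s:intro}, to which \S\ref{s:avoid}
applies by Borel density. Let $f$ have degree at most $d$, where $d\geq1$, and
let $r_0$ be given by \eqref{eq:r0}. The hypotheses of either theorem ensure that
$f$ is not identically zero on $Y$. For $\y\in Y(\ZZ)$ we may therefore write
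\[
f(\gamma\y)=c(\y)F(\gamma)\qquad(\gamma\in\Gamma),
\]
where $c(\y)$ is a positive integer and $F\in\cF_d$ is primitive.

The Zariski closure of $Y_r(f)$ is defined over $\QQ$. To prove density it thus
suffices to take any $h\in\ZZ[X_1,\dots,X_n]$ which is not identically zero on
$Y$, and to find a point of $Y_r(f)$ where $h\neq0$. Fix such an $h$ and put
$e=d+\deg h$. As $Y$ is irreducible, $\gamma\mapsto f(\gamma\y)h(\gamma\y)$ is a
non-zero member of $\cF_e$.

\subsection{Proof of Theorem \ref{t:1}}

Fix any $\y\in Y(\ZZ)$, apply Corollary \ref{c:all} with $u=w_{e,3}$, and put
$\gamma=uw$. By \eqref{eq:zero}, we have $f(\gamma\y)h(\gamma\y)=0$ with
probability at most $1/3$. Since
\[
\frac13+\sum_p\frac1{p^2}<\frac13+\zeta(2)-1<1,
\]
there is a value of $\gamma$ for which $h(\gamma\y)\neq0$ and $F(\gamma)$ is
$r_0$-free. Then $\gamma\y\in Y_r(f)$ for $r=r_0+\max_pv_p(c(\y))$. This value of
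$r$ does not depend on $h$, and the theorem follows. \qed

\begin{rem}
Only the Zariski density of $\Gamma$ was used. The same conclusion therefore
holds on each orbit in $Y(\ZZ)$ of any Zariski dense subgroup of $\Gamma$, even
one of infinite index.
\end{rem}

\subsection{Small primes}

For Theorem \ref{t:2} we must remove the dependence of $r$ on $c(\y)$. We do so by
sieving the small primes exactly. From now on $G$ is simply connected.

\begin{prop}\label{p:orbit}
Let $r\geq r_0$. If $c(\y)$ is $r$-free for some $\y\in Y(\ZZ)$, then $Y_r(f)$ is
Zariski dense in $Y$.
\end{prop}

\begin{proof}
Let $\Gamma_\ell$ be the kernel of reduction modulo $\ell$ on $\Gamma$, and let
$t_\ell$ be uniformly distributed on a set of representatives for
$\Gamma/\Gamma_\ell$. The product of $t_\ell$ with an independent random element
is again uniformly distributed in $\Gamma/\Gamma_\ell$. In each product below the
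factors are taken to be independent.

Let $\beta_p$ be the proportion of classes $\gamma\in\Gamma/\Gamma_{p^r}$ for
which $p^r\mid f(\gamma\y)$. By hypothesis, $\beta_p<1$ for all $p$. If
$p\nmid c(\y)$, then \eqref{eq:mod} with $\gamma=t_{p^r}w_{d,p^2}$ and $q=p^r$
gives $\beta_p\leq p^{-2}$. Hence
\[
\sigma=\prod_p(1-\beta_p)>0.
\]

Choose an integer $P>\max\{c(\y),2/\sigma\}$ and put $M=\prod_{p\leq P}p^r$.
Strong approximation shows that the natural map
\[
\Gamma/\Gamma_M\longrightarrow\prod_{p\leq P}\Gamma/\Gamma_{p^r}
\]
is an isomorphism. Apply Corollary \ref{c:all} with $u=t_Mw_{e,P}$ and put
$\gamma=uw$. Then $\gamma$ is uniformly distributed in $\Gamma/\Gamma_M$. So with
probability at least $\sigma$ we have $p^r\nmid f(\gamma\y)$ for every $p\leq P$.
By \eqref{eq:zero}, we have $f(\gamma\y)h(\gamma\y)=0$ with probability at most
$1/P$. Lastly, no prime $p>P$ divides $c(\y)$, so the probability that
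$0\neq f(\gamma\y)\equiv0\bmod{p^r}$ for some $p>P$ is at most
$\sum_{p>P}p^{-2}\leq1/P$. Since $\sigma>2/P$, there is a value of $\gamma$ with
$\gamma\y\in Y_r(f)$ and $h(\gamma\y)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:2}}

By Proposition \ref{p:orbit}, it remains to find $\y\in Y(\ZZ)$ for which $c(\y)$
is $r$-free. In case (a) any $\y\in Y_r(f)$ will do, since $c(\y)\mid f(\y)$.

In case (b), choose $\y_0\in Y(\ZZ)$ with $f(\y_0)\neq0$, and let $\Sigma$ be the
set of primes dividing $f(\y_0)$. For each $p\in\Sigma$ there exists
$\x_p\in Y(\ZZ_p)$ with $p^r\nmid f(\x_p)$. By Kneser's theorem,
$\x_p=\iota(g_p)\y_0$ for some $g_p\in G(\QQ_p)$. Use strong approximation to find
$g\in G(\QQ)$ close to each $g_p$, with $\iota(g)\in\GL_n(\ZZ_p)$ for
$p\notin\Sigma$. If the approximation is close enough, then $\y=\iota(g)\y_0$
belongs to $Y(\ZZ)$ and $p^r\nmid f(\y)$ for all $p\in\Sigma$. Thus
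$p^r\nmid c(\y)$ for these primes.

Now let $p\notin\Sigma$. Approximating $g^{-1}$ at the single prime $p$, we obtain
$\gamma\in\Gamma$ with $\gamma\equiv\iota(g)^{-1}\bmod{p}$. Then
$f(\gamma\y)\equiv f(\y_0)\not\equiv0\bmod{p}$, whence $p\nmid c(\y)$. So $c(\y)$
is $r$-free, as required. \qed

\begin{thebibliography}{99}

\bibitem{aoun}
R.\ Aoun, Transience of algebraic varieties in linear groups -- applications to
generic Zariski density. {\em Ann.\ Inst.\ Fourier} {\bf 63} (2013), 2049--2080.

\bibitem{bb}
O.\ Becker and E.\ Breuillard, Uniform spectral gaps, non-abelian
Littlewood--Offord and anti-concentration for random walks. Preprint (2025),
arXiv:2512.15364.

\bibitem{bp}
E.\ Bombieri and J.\ Pila, The number of integral points on arcs and ovals.
{\em Duke Math.\ J.} {\bf 59} (1989), 337--357.

\bibitem{bg2}
J.\ Bourgain and A.\ Gamburd, Expansion and random walks in
$\mathrm{SL}_d(\ZZ/p^n\ZZ)$: II. {\em J.\ Eur.\ Math.\ Soc.} {\bf 11} (2009),
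1057--1103.

\bibitem{bgs}
J.\ Bourgain, A.\ Gamburd and P.\ Sarnak, Affine linear sieve, expanders, and
sum-product. {\em Invent.\ Math.} {\bf 179} (2010), 559--644.

\bibitem{BG}
T.D.\ Browning and A.\ Gorodnik, Power-free values of polynomials on symmetric
varieties. {\em Proc.\ London Math.\ Soc.} {\bf 114} (2017), 1044--1080;
arXiv:1606.06342.

\bibitem{bs}
M.\ Burger and P.\ Sarnak, Ramanujan duals II. {\em Invent.\ Math.} {\bf 106}
(1991), 1--11.

\bibitem{clozel}
L.\ Clozel, D\'emonstration de la conjecture $\tau$. {\em Invent.\ Math.}
{\bf 151} (2003), 297--328.

\bibitem{erdos}
P.\ Erd\H{o}s, Arithmetical properties of polynomials. {\em J.\ London Math.\
Soc.} {\bf 28} (1953), 416--425.

\bibitem{emo}
A.\ Eskin, S.\ Mozes and H.\ Oh, On uniform exponential growth for linear groups.
{\em Invent.\ Math.} {\bf 160} (2005), 1--30.

\bibitem{gn}
A.\ Gorodnik and A.\ Nevo, Lifting, restricting and sifting integral points on
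affine homogeneous varieties. {\em Compositio Math.} {\bf 148} (2012),
1695--1716.

\bibitem{hs}
W.\ He and N.\ de Saxc\'e, Linear random walks on the torus. {\em Duke Math.\ J.}
{\bf 171} (2022), 1061--1133.

\bibitem{lp}
M.\ Larsen and R.\ Pink, Finite subgroups of algebraic groups. {\em J.\ Amer.\
Math.\ Soc.} {\bf 24} (2011), 1105--1158.

\bibitem{ns}
A.\ Nevo and P.\ Sarnak, Prime and almost prime integral points on principal
homogeneous spaces. {\em Acta Math.} {\bf 205} (2010), 361--402.

\bibitem{PR}
V.\ Platonov and A.\ Rapinchuk, {\em Algebraic groups and number theory}.
Academic Press, Boston, 1994.

\bibitem{ss}
A.\ Salehi Golsefidy and P.\ Sarnak, The affine sieve. {\em J.\ Amer.\ Math.\
Soc.} {\bf 26} (2013), 1085--1105.

\bibitem{tz}
J.\ Tang and X.\ Zhang, Super approximation for
$\mathrm{SL}_2\times\mathrm{SL}_2$ and $\mathrm{ASL}_2$. Preprint (2023),
arXiv:2308.09982.

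\bibitem{tits}
J.\ Tits, Free subgroups in linear groups. {\em J.\ Algebra} {\bf 20} (1972),
250--270.

\end{thebibliography}
\end{document}
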